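\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defe}[thm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\bA}{\mathbb A}\nc{\bB}{\mathbb B}\nc{\bC}{\mathbb C}\nc{\bF}{\mathbb F}
\nc{\bL}{\mathbb L}\nc{\bP}{\mathbb P}\nc{\bR}{\mathbb R}\nc{\bZ}{\mathbb Z}
\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cD}{\mathcal D}\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}\nc{\cH}{\mathcal H}\nc{\cO}{\mathcal O}
\nc{\cQ}{\mathcal Q}\nc{\cR}{\mathcal R}\nc{\cS}{\mathcal S}\nc{\cW}{\mathcal W}
\nc{\cY}{\mathcal Y}\nc{\cZ}{\mathcal Z}
\nc{\fg}{\mathfrak g}\nc{\dg}{\check{\mathfrak g}}\nc{\dG}{\check G}\nc{\LG}{{}^LG}
\nc{\Bun}{\mathrm{Bun}}\nc{\Shv}{\mathrm{Shv}}\nc{\Rep}{\mathrm{Rep}}
\nc{\Par}{\mathrm{Par}}\nc{\Loc}{\mathrm{Loc}}\nc{\Sym}{\mathrm{Sym}}
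\nc{\Hom}{\mathrm{Hom}}\nc{\RHom}{\mathrm{RHom}}\nc{\End}{\mathrm{End}}
\nc{\Ext}{\mathrm{Ext}}\nc{\Gr}{\mathrm{Gr}}\nc{\IC}{\mathrm{IC}}
\nc{\Eis}{\mathrm{Eis}}\nc{\Ss}{\mathrm{SS}}\nc{\id}{\mathrm{id}}
\nc{\at}{\mathrm{at}}\nc{\one}{\mathbf 1}\nc{\ul}{\underline}

\begin{document}
\title{Hecke eigensheaves on real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real projective curve of genus at least three without real points, and let $G$ be a real semisimple group of adjoint type. To every irreducible $L$-group local system on the non-orientable surface underlying $X$ we attach a nonzero Hecke eigensheaf on the real moduli stack of $G$-bundles. If the local system remains irreducible on $X(\bC)$, the eigensheaf is constructible and has nilpotent singular support. The same holds in genus two when $G$ has no factor of type $A_1$. This is the existence part of geometric Langlands duality for real groups on the higher genus analogues of the twistor $\bP^1$.
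\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a complex reductive group with Langlands dual group $\dG$, and let $X$ be a smooth projective complex curve. In its original form, geometric Langlands duality asks for an assignment
\begin{equation}\label{complex}
\{\text{irreducible $\dG$-local systems on $X$}\}\longrightarrow\{\text{nonzero Hecke eigensheaves on $\Bun_G(X)$}\}.
\end{equation}
It was constructed for $\mathrm{GL}_n$ in \cite{FGV,Ga}, following Drinfeld and Laumon, and for opers in \cite{BD1}. It is now known for all $G$, see \cite{FR,GR}.

Ben-Zvi and Nadler \cite{BZN1,BZN2} proposed a duality for real groups and real curves, in which $\Bun_G(X)$ is replaced by its stack of real points. The published results on this proposal that we know of concern genus zero. For the twistor $\bP^1$, Chen and Yi \cite{CY1} match local systems on real bundles with irreducible representations of the dual symmetric subgroups, which are the automorphism groups of local systems on $\bR\bP^2$. See \cite{CY2,C} for categorical refinements.

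In this paper we construct the real analogue of \eqref{complex} in higher genus. We need some notation. From now on $X$ is a smooth projective geometrically connected curve over $\bR$, of genus $g$, with $X(\bR)=\emptyset$, and $G$ is a semisimple group of adjoint type over $\bR$. Put $\Gamma=\on{Gal}(\bC/\bR)$ and
\[\Sigma=X(\bC)/\Gamma,\qquad \cB=\Bun_G(X)(\bR).\]
Thus $\Sigma$ is a closed non-orientable surface and $\cB$ is a real analytic stack. Sheaves have coefficients in an algebraically closed field $k$ of characteristic zero.

Complex conjugation acts on the Satake category of $G_\bC$, compatibly with its fiber functor, and hence on $\dG$. Let $\LG=\dG\rtimes\Gamma$ be the resulting group. (This action is the usual pinned one composed with conjugation by $\rho(-1)$; compare \cite[\S2.4]{C}.) A \emph{parameter} is a homomorphism
\[\sigma:\pi_1(\Sigma)\to\LG\]
whose projection to $\Gamma$ is the orientation character. We call $\sigma$ \emph{irreducible} if its image normalizes no proper parabolic subgroup of $\dG$, and \emph{geometrically irreducible} if the same holds for the image of $\pi_1(X(\bC))$.

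A representation $V$ of $\LG^I$ gives a Hecke functor $H_V:\Shv(\cB)\to\Shv(\cB\times\Sigma^I)$ and a local system $V_\sigma$ on $\Sigma^I$. A \emph{Hecke eigensheaf} with eigenvalue $\sigma$ is a complex $\cF$ with a homotopy coherent system of isomorphisms $H_V(\cF)\cong\cF\boxtimes V_\sigma$, compatible with tensor products and with maps of the finite sets $I$. Our main theorem is the following.

\begin{thm}\label{intro main}
Assume $g\geq2$, and $g\geq3$ if $G_\bC$ has a factor of type $A_1$. Let $\sigma$ be an irreducible parameter.
\begin{enumerate}
\item There is a Hecke eigensheaf $\cF_\sigma$ on $\cB$ with eigenvalue $\sigma$ and nonzero Whittaker coefficient.
\item If $\sigma$ is geometrically irreducible, then $\cF_\sigma$ is a bounded constructible complex, extended by zero from a substack of finite type, and its singular support is nilpotent.
\end{enumerate}
\end{thm}

This is proved as Theorem \ref{main}. The sheaf $\cF_\sigma$ is obtained by applying Beilinson's spectral projector $R_\sigma$ to a Whittaker sheaf $\cW$. Its eigenproperty is formal. What has to be shown is that it is nonzero and finite. The proofs for complex curves use perverse sheaves or $D$-modules on $\Bun_G(X)$, and these tools are not available on $\cB$. We replace them by two results, which hold in every genus.

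\begin{thm}\label{intro tools}\mbox{}
\begin{enumerate}
\item If $\sigma$ is geometrically irreducible, then $R_\sigma$ preserves the class of constructible complexes extended by zero from substacks of finite type.
\item Let $\tau$ be a parameter over $k[[t]]$. If the unit map $\cW\to R_\tau\star\cW$ is killed by a power of $t$, then $R_\tau\star\cW=0$.
\end{enumerate}
\end{thm}

These are Theorems \ref{finite} and \ref{rigid}. The first rests on a vanishing theorem for averaging functors (Theorem \ref{vanishing}), in the spirit of \cite{FGV,Ga}. We prove it by Morse theory, after passing to finite coefficients so that monodromy groups become finite. Its proof shows that vanishing of $R_\sigma\star\cW$ at one irreducible parameter spreads to a Zariski neighbourhood. The second result then propagates the vanishing to all parameters, and an Eisenstein series rules this out.

We use the formalism of spectral actions and projectors from \cite{NY,AGK}. Our singular support estimate extends the one-point computation of Nadler and Yun \cite{NY}. The second part of Theorem \ref{intro tools} is suggested by Beraldo's description \cite{Be} of derived Hecke operators as categorified differential operators on the stack of local systems, and by the flat connection on the Whittaker algebra found in \cite{ABC}. The geometric Langlands theorem for complex curves is not used.

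We do not prove uniqueness of $\cF_\sigma$, nor the equivalence of categories proposed in \cite{BZN2}. Curves with real points and groups with nontrivial center are not treated.

\section{Hecke operators}\label{hecke}
The inner forms of an adjoint group are pure, so they have the same stack of bundles. We therefore assume that $G$ is quasi-split, with a pinning defined over $\bR$ and Borel subgroup $B=TN$. Fix distinct points $x_0,x_1\in\Sigma$ and a lift of $x_0$ to $X(\bC)$. We take $x_0$ as base point and put $\Sigma^\circ=\Sigma\setminus\{x_1\}$. We write $\omega$ for dualizing complexes and $\Omega$ for canonical bundles.

\subsection{Sheaves}
Let $\cD=\Shv(\cB)$ be the derived $\infty$-category of all sheaves in the classical topology. Let $\cD_c\subset\cD$ consist of the semialgebraically constructible complexes with perfect stalks that are extended by zero from a substack of finite type. The stack $\cB$ is covered by manifolds classifying bundles with a deep level structure at one closed point, which may be chosen away from any finite set. We call these \emph{charts}. Covectors on $\cB$ at a bundle $P$ are Higgs fields $\phi\in H^0(X,\fg_P^*\otimes\Omega)$, and we identify $\fg^*$ with $\fg$.

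The points of $\Sigma$ are the closed points of $X$. Locally on $\Sigma^I$ we can lift them to $X(\bC)$. The local Hecke stack then becomes the usual complex one, and two lifts differ by complex conjugation. By the definition of $\LG$, geometric Satake \cite{MV} therefore gives monoidal functors $V\mapsto\cS_V$ from $\Rep(\LG^I)$ to sheaves on the local Hecke stack over $\Sigma^I$. They are linear over $\Rep(\Gamma^I)$ and functorial in $I$, as in \cite[Chapters VI, IX]{FS}. Convolution with $\cS_V$ is the functor $H_V$. Here $\Rep$ denotes ind-perfect complexes of representations.

The constructions in Sections \ref{ran} and \ref{conf} also make sense over a field of characteristic different from $2$ or a regular finitely generated $\bZ[1/2]$-algebra. They commute with change of coefficients.

\subsection{The category of Hecke kernels}\label{ran}
We recall the formalism of \cite[\S\S8, 11, 12]{AGK}. It uses only the formal properties of Hecke functors just listed.

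A \emph{parameter with values in} a presentable stable symmetric monoidal category $\cE$ is a continuous symmetric monoidal functor $\Rep(\LG)\to\cE\otimes\Shv(\Sigma)$ extending the functor on $\Rep(\Gamma)$ given by the covering $X(\bC)\to\Sigma$. Its values need not be locally constant. There is a universal parameter $V\mapsto\ul V$, with values in
\begin{equation}\label{colim}
\cR=\mathop{\mathrm{colim}}_{I\to J}\ \Rep(\LG^I)\otimes_{\Rep(\Gamma^I)}\Shv(\Sigma^J).
\end{equation}
The colimit is over the twisted arrow category of finite sets. The Hecke functors define an action $\star$ of $\cR$ on $\cD$, in which a pair $(V,\mathcal M)$ acts by $\cF\mapsto\Gamma_c(\Sigma^J,H_V(\cF)|_{\Sigma^J}\otimes\mathcal M)$. The stalk at $x_0$ gives a functor $\Rep(\dG)\to\cR$, $V\mapsto V_{x_0}$.

\begin{defe}
An object of $\cR$ is \emph{negligible} if it acts by zero on $\cD$. A graded object is \emph{bounded} if its part of weight $d$ is negligible for all large $d$.
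\end{defe}

Negligible objects form a tensor ideal closed under colimits and retracts. In particular, a module over a negligible algebra is negligible. A continuous functional on sheaves on a manifold is given by a kernel. Hence an object is negligible as soon as it kills the $!$-direct images $\delta_b\in\cD_c$ from all points $b$ of $\cB$.

Let $Y\to\Sigma$ be a finite covering and $Y^\circ$ the preimage of $\Sigma^\circ$. For a commutative algebra $A$ in $\cR\otimes\Shv(Y^\circ)$, let $\int_{Y^\circ}A$ be its factorization homology. This is the universal commutative algebra $R\in\cR$ with a homomorphism from $A$ to the constant sheaf with value $R$. We define $\int_\Sigma$ in the same way. For an algebra $R$ over $\Sym(W)$ we put
\[R/W=R\otimes_{\Sym(W)}\one.\]
When $W$ is a finite rank representation placed in weight one, the Koszul complex shows that $R/W$ is bounded if $R$ is.

\subsection{Averaging functors}\label{conf}
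Let $E=L\otimes\ul U$, where $L$ is a local system on $Y$ and $U$ is a representation of $\LG$, both of finite rank. Let $n$ be the rank of $E$. The weight $d$ part $R_d$ of $R=\int_{Y^\circ}\Sym(E)$ is the colimit of the objects
\[\Gamma_c\Big((Y^\circ)^J,\ \omega\otimes\mathop{\boxtimes}_{j\in J}\bigotimes_{i\mapsto j}\Sym^{m_i}E\Big),\]
over surjections $I\to J$ and positive integers $(m_i)_{i\in I}$ with sum $d$.

Push the corresponding Satake sheaves forward along the maps from $Y^J$ to the symmetric power $Y^{(d)}$, and take the colimit there. We get a sheaf $\cS_d$ on the local Hecke stack over $Y^{(d)}$. This is the standard factorization algebra of a commutative algebra, see \cite[\S\S3.4, 4.6]{BD2}, and it has the following properties.
\begin{itemize}
\item[(a)] Near a sum of divisors with disjoint images in $\Sigma$, it is an exterior product.
\item[(b)] Its $!$-restriction to the stratum of divisors $\sum m_jy_j$, with distinct $y_j$, is the Satake sheaf of $\boxtimes_j\Sym^{m_j}E$ tensored with $\omega$. In particular, $\cS_d$ is constructible with perfect stalks.
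\item[(c)] For the trivial group it is locally the sum, over $d_1+\dots+d_n=d$, of the direct images of $\omega$ from $\prod_iY^{(d_i)}$.
\end{itemize}
Let $\cH_d(\cF)\in\Shv(\cB\times Y^{(d)})$ be the convolution of $\cF$ with $\cS_d$. Then
\begin{equation}\label{Rd}
R_d\star\cF=\Gamma_c\big((Y^\circ)^{(d)},\cH_d(\cF)\big).
\end{equation}
Thus $R_d$ preserves $\cD_c$.

\subsection{Parameters and projectors}
The parameters form the affine scheme
\[\Par=\{(a_0,\dots,a_g)\in(\LG\setminus\dG)^{g+1}\mid a_0^2\cdots a_g^2=1\}.\]
Let $\Loc$ be the quotient by $\dG$ of the derived scheme given by the same equation.

For a parameter $\sigma$ over a commutative $k$-algebra $\Lambda$, let $e_\sigma:\cR\to\Lambda\text{-mod}$ be the corresponding functor. Put
\[R_\sigma=\int_\Sigma\cO(\dG)_\sigma,\]
formed over $\Lambda$, where $\cO(\dG)_\sigma$ is the algebra of functions on the torsor of isomorphisms between $\sigma$ and the universal parameter. By the universal properties, $R_\sigma$-modules in $\cR$ are the same as $\Lambda$-modules, and $e_\sigma$ becomes induction. Similarly, $R_\sigma$-modules in $\cD$ are Hecke eigensheaves with eigenvalue $\sigma$. The functor $R_\sigma\star-$ is Beilinson's spectral projector.

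Let $\cC\subset\cD$ be the full subcategory of those $\cF$ for which $H_V(\cF)$ is locally constant along $\Sigma$ for all $V\in\Rep(\LG)$. Since Hecke functors commute, $\cR$ preserves $\cC$. By the spectral action theorem \cite{NY}, \cite[\S8]{AGK}, \cite[\S X.1]{FS}, it acts on $\cC$ through the natural functor $\cR\to\mathrm{QCoh}(\Loc)$. This functor sends $R_\sigma$ to $\sigma_*\Lambda$.

\begin{lem}\label{support}
If $\cF\in\cD$ admits a nonzero map to an object $\cG\in\cC$, then $R_\sigma\star\cF\neq0$ for some parameter $\sigma$ over an algebraically closed extension of $k$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the derived coordinate ring of $\Par$ and $\tau$ the tautological parameter. Since $\cO_\Loc$ is a summand of $\tau_*\Lambda$, the composition $\cF\to\cG\to R_\tau\star\cG$ is nonzero. It factors through $R_\tau\star\cF$, so some stalk of $R_\tau\star\cF$ is a nonzero $\Lambda$-module. The ring $\Lambda$ is Noetherian and cohomologically bounded, so this module has a nonzero fiber at some residue field.
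\end{proof}

\section{Singular support}\label{ss}
In this section the coefficients lie in a finite field of odd characteristic, and $Y$ is a connected finite covering of $X(\bC)$. Thus $Y^{(d)}$ is a complex manifold. We identify real covectors with their $(1,0)$-parts, so that
\[T^*_DY^{(d)}=H^0(D,\Omega_Y|_D).\]

Regard $\cS_d$ as a sheaf on the Beilinson--Drinfeld Grassmannian over $Y^{(d)}$. A \emph{good stratum} of its support consists of the modifications of fixed types $\lambda_j$ along divisors $\sum m_jy_j$, where the $y_j$ have distinct images in $\Sigma$ and all $m_j\leq n$.

\begin{lem}\label{good}
For any local embedding of the support into a manifold, $\Ss(\cS_d)$ lies in the union of the closures of the conormal bundles of good strata.
\end{lem}
\begin{proof}
By (a), we may work over a coordinate disc in $\Sigma$. The base then becomes $\prod_c(\bA^1)^{(d_c)}$, where $c$ runs over the sheets of $Y$, and the sheaf is algebraically constructible. Each component of its singular support is the conormal variety of an irreducible subvariety $Z$. Applying (a) again at a general point of $Z$, we reduce to the case where $Z$ lies over the locus $\Delta$ on which all $d$ points have the same coordinate. The finitely many such $Z$ are stable under the arc group and under translations. So $Z$ is the closure of the family over $\Delta$ of one Schubert cell. It remains to show that only one $d_c$ is nonzero and that $d\leq n$.

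Suppose not. We choose a function $u$ on the base that vanishes on $\Delta$. If two sheets occur, let $u$ be the difference of the barycenters of the points on these two sheets. If one sheet occurs and $d>n$, let $u=p_2-p_1^2/d$, where $p_i$ is the $i$-th power sum. In both cases $u$ has no critical point on any of the products of symmetric powers in (c). In the second case this is because some factor has degree at least two, and on it $p_1,p_2$ are part of a coordinate system.

Hyperbolic restriction to the Grassmannian of $T$, followed by direct image to the base, takes $\cS_d$ to the sheaf in (c), up to shifts of the summands \cite{MV}. This functor commutes with the vanishing cycles functor $\Phi_u$ \cite[Theorem 3.3]{Ri}. It is also conservative on equivariant constructible complexes, since it computes the stalk on a maximal Schubert cell in the support. Hence $\Phi_u(\cS_d)=0$.

For a complex constructible sheaf $\cS$, the support of $\Phi_u(\cS)$ is the set of points where $u=0$ and $du\in\Ss(\cS)$ \cite[Corollary 4.15]{Ma}. Since $u$ vanishes on $Z$, this set contains $Z$. This is a contradiction.
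\end{proof}

Let $\Xi$ be a nonempty finite set of rational coweights, stable under the Weyl group and under $-1$, that contains all the ratios $\lambda_j/m_j$ occurring for good strata. As $m_j\leq n$, we can choose $\Xi$ independent of $d$. The product
\[Q(\phi,\xi)=\prod_{\nu\in\Xi}(\xi-\langle\phi,\nu\rangle),\qquad\phi\in\mathfrak t^*,\]
is homogeneous and monic in $\xi$, and its coefficients extend to invariant polynomials on $\fg^*$.

\begin{prop}\label{estimate}
Let $\cF\in\cD_c$. If $(P,\phi;D,\xi)\in\Ss(\cH_d(\cF))$, then
\begin{equation}\label{Q}
Q(\phi,\xi)^n=0\quad\text{in }H^0\big(D,\Omega_Y^{\otimes n|\Xi|}|_D\big).
\end{equation}
\end{prop}
\begin{proof}
Choose a chart $\mathcal U$ with level structure away from $D$. The sheaf $\cH_d(\cF)$ is a direct image along a proper map $f$ from the Hecke correspondence to $\mathcal U\times Y^{(d)}$. Locally the correspondence is a product $\mathcal U'\times Z$, with $\mathcal U'$ a chart and $Z$ a subscheme of the Grassmannian, and the sheaf on it is $\cF\boxtimes\cS_d$.

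For deep level, the restriction $f_b$ of $f$ to $\{b\}\times Z$ is an immersion. It remains so if we embed $Z$ locally into a manifold of minimal dimension and extend $f$. By the estimates for exterior products and proper direct images \cite[Propositions 5.4.1, 5.4.4]{KS}, our covector lies in $\Ss(f_{b*}\cS_d)$ for some $b$. Condition \eqref{Q} is closed. By Lemma \ref{good}, it therefore suffices to check it for a covector conormal to a good stratum.

Choose a coordinate $z$ at $y_j$, and a trivialization of the bundle $b$ in which the modification is $z^{\lambda_j}$. Since $\phi$ is conormal to the Schubert cell, it is regular for both lattices. So $\phi(y_j)$ lies in a parabolic subalgebra attached to $\lambda_j$, and $\langle\phi(y_j),\lambda_j\rangle/m_j$ is a root of $Q(\phi(y_j),-)$. Pairing the covector with the tangent vectors of the curve $a\mapsto((z-a)^{\lambda_j},m_j\cdot a)$ gives
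\[m_j\,\xi(y_j)=\pm\langle\phi(y_j),\lambda_j\rangle.\]
Hence $Q(\phi,\xi)$ vanishes at each $y_j$. As $m_j\leq n$, its $n$-th power vanishes on $D$.
\end{proof}

\section{The vanishing theorem}
We first keep the assumptions of Section \ref{ss}.

\begin{prop}\label{morse}
For $y_0\in Y^\circ$, the graded algebra $\big(\int_{Y^\circ}\Sym(E)\big)/E_{y_0}$ is bounded.
\end{prop}
\begin{proof}
Put $S=Y\setminus Y^\circ$, and fix $d>n|\Xi|\deg\Omega_Y(S+y_0)$ and $\cF\in\cD_c$. Let $D_0,D_1\subset Y^{(d)}$ be the loci of divisors that contain $y_0$, respectively meet $S$. Let $j$ be the inclusion of the complement of $D_0$.

The tensor product over $\Sym(E_{y_0})$ can be formed on the sheaves $\cS_d$, using addition of multiples of $y_0$. It does not change $\cS_d$ outside $D_0$, and by (b) the result has zero $!$-restriction to $D_0$. So the result is $j_*j^*\cS_d$. Let $\cG$ be the Verdier dual of $\cH_d(\cF)$. By \eqref{Rd} and duality, we must show that the direct image to $\cB$ of
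\[\cG'=j_!j^*\cG|_{\cB\times(Y^{(d)}\setminus D_1)}\]
vanishes. Note that $\Ss(\cG)$ also satisfies \eqref{Q}.

\emph{Step 1.} Choose a harmonic function $f$ on $Y^\circ\setminus\{y_0\}$ with singularity $\log|z|^2$ at $y_0$ and $-|S|^{-1}\log|z|^2$ at each point of $S$. Put $F(\sum y_i)=\sum f(y_i)$. The covector $dF$ at $D$ is $\partial f|_D$. For any Higgs field $\phi$, the section $Q(\phi,\partial f)^n$ of $\Omega_Y(S+y_0)^{\otimes n|\Xi|}$ is nonzero at $y_0$. By the choice of $d$ it cannot vanish on $D$. Hence
\begin{equation}\label{bezout}
(\phi,dF)\notin\Ss(\cG)\quad\text{for all }\phi.
\end{equation}

\emph{Step 2.} Let $p$ be the logarithm of the squared norm of the canonical section of $\cO(D_0)$, for some Hermitian metric, and let $q=p-F$. Then $q$ is smooth on $Y^{(d)}\setminus D_1$ and tends to $-\infty$ at $D_1$. After adding constants to $p$ and $f$, we may assume $p,q\leq0$.

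Let $\bB=\{|b|<1\}$ be a relatively compact coordinate ball in a chart. By \eqref{Q}, there is a constant $C$ such that over $\bB$
\begin{equation}\label{size}
(\phi,\xi)\in\Ss(\cG),\ y\in D\quad\Longrightarrow\quad|\xi(y)|\leq C|\phi|.
\end{equation}
On the other hand, if $p(D)$ is very negative, then $D$ has a point $y$ near $y_0$ with
\begin{equation}\label{pole}
|z(y)|\leq Ce^{p/2d},\qquad dp(y)=\frac{dz}{z(y)}+O(1),\qquad dq(y)=O(1).
\end{equation}

For a large number $r$, put $\ell=4d\log r$. Let $\theta$ be the $C^1$ function with $\theta(p)=p$ for $p\geq-\ell$ and $\theta'(p)=e^{(p+\ell)/4d}$ for $p\leq-\ell$. Then $-\ell-4d\leq\theta(p)\leq0$. The function
\[\Theta=r|b|^2-q+\theta(p)\]
extends continuously to $\bB\times(Y^{(d)}\setminus D_1)$. For large $r$, the set $\{\Theta\leq2r/3\}$ is compact.

If $p\leq-\ell$ and $\alpha\geq\theta'(p)$, then \eqref{pole} shows that $|(\alpha\,dp-dq)(y)|$ is at least a positive constant times $e^{\ell/2d}=r^2$. By \eqref{size}, for large $r$ we get
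\begin{equation}\label{corner}
(r\,d|b|^2,\ \alpha\,dp-dq)\notin\Ss(\cG),\qquad(0,\pm dp)\notin\Ss(\cG)\qquad(p\leq-\ell,\ \alpha\geq\theta'(p)).
\end{equation}

\emph{Step 3.} For $a>\ell$, let $\cG_a$ be the extension by zero of $\cG$ from $\{p>-a\}$. By \eqref{corner}, the boundary $\{p=-a\}$ is non-characteristic for $\cG$. So along it $\Ss(\cG_a)\subset\Ss(\cG)+\bR_{\leq0}\,dp$ \cite[Proposition 5.4.8]{KS}. Now \eqref{bezout} and \eqref{corner} show that $d\Theta$ never lies in $\Ss(\cG_a)$. The microlocal Morse lemma \cite[Corollary 5.4.19]{KS} gives $\Gamma(\{\Theta\leq r/2\},\cG_a)=0$. Sections over a compact set commute with the colimit over $a$, so
\[\Gamma(\{\Theta\leq r/2\},\cG')=0.\]

This set contains $\bB'\times\{q>-r/4\}$, where $\bB'=\{|b|<1/2\}$. Since $\cG'$ is constructible, restriction from $\bB'\times(Y^{(d)}\setminus D_1)$ to $\bB'\times\{q>-r/4\}$ is injective on cohomology for large $r$. Thus, for the direct image of $\cG'$, restriction from $\bB$ to $\bB'$ is zero on cohomology. As $\bB$ was arbitrary, all its stalks vanish.
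\end{proof}

In Proposition \ref{morse} we divided by the whole fiber of $E$. The next theorem shows that a subspace generating it under monodromy is enough.

\begin{thm}\label{vanishing}
Let the coefficients lie in a field of characteristic zero. Let $L$ be a local system on $\Sigma$ and $U$ a representation of $\LG$, both of finite rank. If a subspace $L_0\subset L_{x_0}$ generates $L_{x_0}$ as a $\pi_1(\Sigma)$-module, then
\[R(L,L_0)=\Big(\int_{\Sigma^\circ}\Sym(L\otimes\ul U)\Big)\Big/(L_0\otimes U_{x_0})\]
is bounded.
\end{thm}
\begin{proof}
The data and the hypothesis descend to a regular finitely generated subring $\Lambda\ni1/2$ of the coefficient field. The stalks of $R(L,L_0)_d\star\delta_b$ are perfect over $\Lambda$. If they vanish modulo one maximal ideal, then by Nakayama's lemma they vanish over the fraction field. So it suffices to prove the statement over a finite field of odd characteristic.

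Suppose first that $L_0=L_{x_0}$. The sheaf $L$ is a summand of the direct image of its pullback to $X(\bC)$. Hence $R(L,L_{x_0})$ is a retract of the corresponding algebra for $Y=X(\bC)$, divided by the fibers at both points over $x_0$. It is bounded by Proposition \ref{morse}.

In general, $L$ has finite monodromy. Choose a connected finite covering $Y$ of $X(\bC)$ that trivializes $L$, and a point $y_0\in Y$ over $x_0$. The inclusion $L_0\subset L_{x_0}$ extends to a map of local systems on $Y$. It gives a homomorphism
\[R'=\Big(\int_{Y^\circ}\Sym(L_0\otimes\ul U)\Big)\Big/(L_0\otimes U_{y_0})\longrightarrow R(L,L_0),\]
and $R'$ is bounded by Proposition \ref{morse}.

Let $W=\bigoplus_yL_0\otimes U_y$, where $y$ runs over the other points above $x_0$. Since $L_0$ generates $L_{x_0}$, the algebra $R(L,L_0)/W$ is the tensor product of $R(L,L_{x_0})$ with a finite exterior algebra. So it is bounded. Finally, $R(L,L_0)$ is a retract of $R'\otimes_{\Sym(W)}R(L,L_0)$. The weight filtration of $R'$ induces a filtration of this object, finite in each weight, with graded pieces $R'_i\otimes(R(L,L_0)/W)$. Hence it is bounded.
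\end{proof}

\section{Spectral projectors}
Fix a faithful representation $V$ of $\LG$ with trivial determinant. Let $Z\subset\End(V)\times\bA^1$ be the closure of $\{(h\gamma,h)\mid\gamma\in\dG,\ h\neq0\}$. Put $A=k[\End(V)][h]$, with $\dG$ acting by left multiplication. Let $\mathrm{Kos}$ be the Koszul algebra over $A$ of a finite dimensional graded $\dG$-stable space of generators of the ideal of $Z$. For a parameter $\sigma$ over any commutative $k$-algebra, consider the graded algebra
\[M^\sigma=\Big(\int_{\Sigma^\circ}\Sym(V_\sigma\otimes\ul V^*)\Big)[h]\otimes_{A_{x_0}}\mathrm{Kos}_{x_0}.\]
It classifies maps $s:V_\sigma\to\ul V$ over $\Sigma^\circ$ such that $(s_{x_0},h)$ satisfies the equations of $Z$. Each $M^\sigma_d$ preserves constructibility. Let $M^\sigma_\infty$ be the colimit of the $M^\sigma_d$ under multiplication by $h$; it is again an algebra. The tautological isomorphism over $R_\sigma$ gives a factorization of the unit
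\begin{equation}\label{factor}
\one\xrightarrow{h^d}M_d^\sigma\to M^\sigma_\infty\to R_\sigma,
\end{equation}
in which the last map is a homomorphism.

\begin{prop}\label{stable}
If $\sigma\in\Par(k)$ is irreducible, then for all large $d$ the map $M_d^\sigma\star\cF\to M^\sigma_\infty\star\cF$ is an isomorphism for all $\cF\in\cD$.
\end{prop}
\begin{proof}
We must show that $M^\sigma/h$ is bounded. As the unit is a summand of $\cO(\dG)$, it suffices to treat $\widetilde M=\cO(\dG)_{x_0}\otimes(M^\sigma/h)$. This is an algebra over the polynomial ring $A$, now without group action. We claim that its fiber at every point $(s,h)\neq0$, over any algebraically closed field $K\supset k$, is negligible.

The fiber is zero unless $h=0$ and $(s,0)\in Z$. In that case, the valuative criterion and the Cartan decomposition show that $s$ is a multiple of $\gamma_1\pi_\lambda\gamma_2$. Here $\gamma_i\in\dG(K)$, and $\pi_\lambda$ is the projection onto the lowest weight space of a nonzero cocharacter $\lambda$. The kernel of $\pi_\lambda$ is stable under a parabolic subgroup. It is not stable under the semisimple group $\dG$, because $\lambda$ has a single nonzero weight on the quotient. So the stabilizer of $\ker s$ in $\dG$ is a proper parabolic subgroup.

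Since $\sigma$ is irreducible, $\ker s$ is not stable under $\pi_1(\Sigma)$. Choose $v\in\ker s$ with a monodromy translate $v'\notin\ker s$, and let $L\subset V_\sigma\otimes K$ be generated by $v$. Our fiber is an algebra over $\cO(\dG)_{x_0}\otimes R(L,Kv)$, formed with $U=V^*$. A coordinate of $s(v')$ is an element of weight one that becomes invertible in the fiber. By Theorem \ref{vanishing}, inverting it produces a negligible algebra. This proves the claim.

Let $\mathcal N$ be a stalk of $\widetilde M\star\cF$, regarded as a graded complex of $A$-modules. By the claim it is supported at the origin, so $\mathcal N=\mathcal N\otimes_AR\Gamma_{\{0\}}(A)$. Thus $\mathcal N$ has an exhaustive filtration by shifts of $\mathcal N\otimes_Ak$ towards lower weights. By Theorem \ref{vanishing} for $L=V_\sigma$ and $L_0=L_{x_0}$, the weights of $\mathcal N\otimes_Ak$ have an upper bound that does not depend on $\cF$ or on the stalk. The same follows for $\mathcal N$.
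\end{proof}

\begin{lem}\label{compare}
Let $\sigma\in\Par(k)$ and $\cF\in\cD$. Then $M^\sigma_\infty\star\cF$ lies in $\cC$. If it is nonzero, then so is $R_\sigma\star\cF$.
\end{lem}
\begin{proof}
We work with modules over $M^\sigma_\infty$. The determinant of $s$ is an endomorphism of the constant sheaf on the connected space $\Sigma^\circ$, and it is invertible at $x_0$. So $s$ is an isomorphism, and $\ul V$ is locally constant on $\Sigma^\circ$.

On a disc around $x_1$, the sections of $\ul V$ agree with its stalk at $x_1$. This gives a map from a constant sheaf to $\ul V$. Its cone $\cQ$ is dualizable and is the extension by zero of a locally constant sheaf on the punctured disc. The same holds for $\cQ\otimes\cQ^\vee$, which therefore has no sections on the disc. So the coevaluation map vanishes, and $\cQ=0$. Thus $\ul V$ is locally constant on $\Sigma$. Since $V$ is faithful, the first assertion follows.

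Suppose $M^\sigma_\infty\star\cF\neq0$. By Lemma \ref{support}, there is a parameter $\sigma'$ over a field with $R_{\sigma'}\star M^\sigma_\infty\star\cF\neq0$. Then $R_{\sigma'}\star\cF\neq0$ and $e_{\sigma'}(M^\sigma_\infty)\neq0$. The latter is the coordinate ring of a derived affine scheme whose points are the elements of $\dG$ conjugating $\sigma$ to $\sigma'$. Hence $\sigma'$ is conjugate to a scalar extension of $\sigma$, and $R_\sigma\star\cF\neq0$.
\end{proof}

\begin{thm}\label{finite}
If $\sigma\in\Par(k)$ is geometrically irreducible, then $R_\sigma$ preserves $\cD_c$.
\end{thm}
\begin{proof}
Let $\cF\in\cD_c$ and $\cG=M^\sigma_\infty\star\cF$. By Proposition \ref{stable} and Lemma \ref{compare}, $\cG$ lies in $\cC\cap\cD_c$. Since $R_\sigma$ is a module over $M^\sigma_\infty$, the object $R_\sigma\star\cF$ is a retract of $R_\sigma\star\cG=(\sigma_*k)\star\cG$.

The orbit of $\sigma$ is closed, its stabilizer is finite, and $H^2(\Sigma,\dg_\sigma)\subset H^2(X(\bC),\dg_\sigma)=0$. So $\Loc$ is smooth at $\sigma$, and $\sigma_*k$ is a perfect complex. As $\Loc$ is the quotient of a derived affine scheme by $\dG$, this complex is a retract of a finite complex of bundles $U_{x_0}$ with $U\in\Rep(\dG)$ finite dimensional. These preserve $\cD_c$.
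\end{proof}

\section{The Whittaker sheaf}
Since $G$ is adjoint, the half sum $\check\rho$ of the positive coroots is a cocharacter of $T$ defined over $\bR$. Let $\cB_N$ be the real stack of $B$-bundles whose $T$-bundle is identified with $\check\rho(\Omega_X)$, so that the simple root line bundles are $\Omega_X$. The pinning gives a function
\[\psi:\cB_N\to H^1(X,\Omega_X)=\bR.\]

\begin{defe}
The \emph{Whittaker sheaf} $\cW\in\cD_c$ is the $!$-direct image of $k_{\{\psi\geq0\}}$ along $\cB_N\to\cB$. The \emph{Whittaker coefficient} of $\cF\in\cD$ is $\RHom(\cW,\cF)$.
\end{defe}

This is the usual Poincar\'e sheaf, with the exponential replaced by a closed half-line. Compare the Whittaker sheaf on the twistor $\bP^1$ in \cite[\S3.5]{C}.

\begin{lem}\label{seed}
There is a parameter $\sigma_0$ over an algebraically closed extension of $k$ such that $R_{\sigma_0}\star\cW\neq0$.
\end{lem}
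\begin{proof}
Let $\cB_B^\lambda$ be the real stack of $B$-bundles of degree $\lambda$, and let $\Eis^\lambda$ be the $!$-direct image to $\cB$ of its constant sheaf. A $B$-reduction of a bundle induces one on each of its modifications. As in \cite{BG}, this stratifies the Hecke correspondence by semi-infinite orbits. By \cite{MV}, the pullback of $H_V(\Eis^\lambda)$ to $\cB\times X(\bC)$ therefore has a finite filtration by shifts of sheaves $\Eis^{\lambda'}\boxtimes V(\mu)$, where $V(\mu)$ is the constant sheaf on a weight space. So $\Eis^\lambda$ and its Verdier dual lie in $\cC$. By Lemma \ref{support} and duality, it suffices to find $\lambda$ with
\[\Gamma_c(\cY,k_{\{\psi\geq0\}})\neq0,\qquad\cY=\cB_N\times_\cB\cB_B^\lambda.\]
Here $\cY$ is the quotient of a semialgebraic set by a unipotent group.

Let $\lambda$ be the degree of the opposite reduction of the split bundle $\check\rho(\Omega_X)$. Stratify $\cY$ by the generic relative position $w$ of the two reductions. If $w=w_0$, their failure to be opposite is measured by effective divisors, which have degree zero by the choice of $\lambda$. So they are opposite everywhere. This stratum is a single point, at which $\psi=0$, and it contributes $k$.

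Let $w\neq w_0$. The stratum is covered by finitely many open sets on which the relative position at some point $y\in\Sigma$ is exactly $w$. Make them disjoint by removing from each one the preceding ones. On such a piece, the bundle has a reduction to $N_w=N\cap wNw^{-1}$ over the formal disc at $y$. The group $N_w$ contains a simple root subgroup $x_\alpha$.

Regluing by $x_\alpha(a\,dz/z)$ defines an action of $a\in\bC$ on a space of sufficiently deep level structures at $y$, which is an affine space bundle over the piece. The action preserves degrees and the relative positions at all points, and it adds $2\on{Re}a$ to $\psi$. Since $\Gamma_c([0,\infty),k)=0$, the piece contributes zero.
\end{proof}

Put $\bL=\Gamma_c(\Sigma,\ul{\dg}^*\otimes\omega_\Sigma)\in\cR$. A morphism
\begin{equation}\label{c}
c:\cS_{\one}\to\cS_{\dg^*}\otimes\omega_\Sigma
\end{equation}
on the local Hecke stack over $\Sigma$ induces a natural transformation $c_\cF:\cF\to\bL\star\cF$.

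\begin{lem}\label{kill}
For any such $c$, we have $c_\cW=0$.
\end{lem}
\begin{proof}
Let $\cB_N^+\to\Sigma$ be defined like $\cB_N$, with $\Omega_X$ replaced by $\Omega_X(x)$ over $x\in\Sigma$. Let $\cZ\to\cB_N^+$ classify in addition a modification at $x$ of the induced $G$-bundle. This is a fiber bundle whose fiber is the affine Grassmannian $\Gr$.

Extension of the structure group embeds $\cB_N\times\Sigma$ into $\cZ$. In each fiber its image is the Iwahori orbit $O=N(\bC[[z]])z^{\check\rho}$. On $O$, the function $\psi$ equals $2\on{Re}\chi$ up to a constant, where $\chi$ comes from the nondegenerate character of $N$. The $!$-direct image along $\cZ\to\cB\times\Sigma$ commutes with the Hecke functors at $x$ and with $c$. So it suffices to show that $c$ vanishes on the sheaf $k_{\{a+\psi\geq0\}}$, extended by zero to $\cZ\times\bR$, and then to restrict to $a=0$. By local triviality over $\cB_N^+$, it is enough to prove
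\begin{equation}\label{orth}
\RHom_{\Gr\times\bR}(\cE\star\IC_\lambda,\cE)=0\quad(\lambda\neq0),\qquad\cE=k_{\{(o,a)\in O\times\bR\,\mid\,a+2\on{Re}\chi(o)\geq0\}}.
\end{equation}
Here we used adjunction, and the fact that $\dg$ has no trivial summand.

We apply the Casselman--Shalika formula in its Iwahori form \cite[Theorem 3.9]{BGMRR}. In positive characteristic, with $\overline{\mathbb Q}_\ell$-coefficients and for any nontrivial additive character, it says that the convolution of the Artin--Schreier sheaf on $O$ with $\IC_\lambda$ is extended by zero from the orbit of $z^{\lambda+\check\rho}$. For $\lambda\neq0$ this orbit misses $\overline O$.

For $y\in\overline O$, let $\IC_\lambda(-,y)$ be the restriction of the convolution kernel to $O\times\{y\}$. It follows that the Fourier transform of $\chi_!\IC_\lambda(-,y)$ is supported at the origin. So $\chi_!\IC_\lambda(-,y)$ is constant on $\bA^1$, and by spreading out the same holds over $\bC$. The stalk of $\cE\star\IC_\lambda$ at $(y,a)$ is the compactly supported cohomology of this complex on a closed half-plane, which is zero. Thus $\cE\star\IC_\lambda$ restricts to zero on the closed set $\overline O\times\bR$ that supports $\cE$. This proves \eqref{orth}.
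\end{proof}

\section{Atiyah classes}
There is a canonical map from $\ul{\dg}^*$ to the constant sheaf on $\Sigma$ with value $\bL$. Composing it with the coaction maps $V\to V\otimes\dg^*$, we get an automorphism of the universal parameter over the square-zero extension $\one\oplus\bL$. By the universal property of $\cR$, it yields a monoidal derivation
\[\partial_K:K\to K\otimes\bL,\qquad K\in\cR.\]
On the terms of \eqref{colim}, it is the sum over $i\in I$ of the coaction at the $i$-th point $y_i$, followed by the Gysin map of the divisor $\{x=y_i\}\subset\Sigma^I\times\Sigma$.

\begin{prop}\label{ward}
There is a morphism $c$ as in \eqref{c} such that, for all $K\in\cR$ and $\cF\in\cD$,
\[c_{K\star\cF}=K\star c_\cF+\partial_K\star\cF.\]
\end{prop}
\begin{proof}
\emph{Step 1.} Let $c$ be arbitrary and let $V$ be a finite dimensional representation of $\LG^I$. On the local Hecke stack over $\Sigma^I\times\Sigma$ we have two morphisms
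\[c\star\id,\ \id\star c:\ \cS_{V\boxtimes\one}\to\cS_{V\boxtimes\dg^*}\otimes\omega_\Sigma.\]
They induce the first two terms of the formula. Away from $D=\bigcup_i\{x=y_i\}$, factorization identifies both with the exterior product $\id\boxtimes c$, naturally in $V$ and $I$. So their difference lifts naturally to a morphism $r_V$ with supports in $D$. By its description above, $\partial$ is also induced by a natural system of morphisms $\partial_V$ with supports in $D$.

The Satake sheaves are locally acyclic and perverse over the base, which is locally a complex manifold. Hence a stratum of $D$ of complex codimension $e$ contributes only in degrees $\geq2e-2$ to the complex of morphisms with supports. This has two consequences. First, the spaces of such morphisms are discrete. So equalities $r_V=\partial_V$ are automatically coherent in $V$ and $I$, and they imply the proposition on the whole colimit \eqref{colim}. Second, these equalities can be checked outside codimension two. By factorization, it remains to choose $c$ so that they hold when $I$ has one element.

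\emph{Step 2.} In that case $r_V$ is the Gysin image of a morphism $\on{res}_V(c):\cS_V\to\cS_{V\otimes\dg^*}$ over the diagonal. We need this residue to be the coaction.

We use the loop rotation equivariant derived Satake equivalence \cite[Theorems 2 and 5]{BF}. Let $U_\hbar$ be the Rees algebra of $U(\dg)$, with $\dg$ and $\hbar$ in degree two. The equivalence identifies the graded Ext category of Satake sheaves, monoidally, with the category of free Harish-Chandra bimodules $U_\hbar\otimes V$. On such a bimodule, the left and right actions of $\dg$ differ by $\hbar$ times the derivative of the $\dG$-action. In particular, $\Ext^i(\cS_\one,\cS_{\dg^*})$ vanishes for $i<2$ and equals $(\dg\otimes\dg^*)^{\dG}=\End_{\dG}(\dg^*)$ for $i=2$, with or without loop rotation. So the morphisms \eqref{c} form a sheaf on $\Sigma$.

Choose a local coordinate, put $y_1=0$, and let $x$ vary in $\bA^1$. All the morphisms above are equivariant for rotation. Restricting to $x=0$ gives
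\[c\star\id-\id\star c=\pm\hbar\on{res}_V(c).\]
If $c$ corresponds to $a\in\End_{\dG}(\dg^*)$, then in terms of bimodules the left side is $\pm\hbar$ times the coaction followed by $a$. There is no $\hbar$-torsion. So locally on $\Sigma$ there is exactly one $c$ whose residues are the coaction maps. By uniqueness, these local classes glue.
\end{proof}

\begin{thm}\label{rigid}
Let $\tau$ be a parameter over $\Lambda=k[[t]]$. If the unit $u:\cW\to R_\tau\star\cW$ is killed by a power of $t$, then $R_\tau\star\cW=0$.
\end{thm}
\begin{proof}
By Lemma \ref{kill} and Proposition \ref{ward}, we have $c_{K\star\cW}=\partial_K\star\cW$. Since $c$ is natural and vanishes on $\cW$, it follows that
\begin{equation}\label{horizontal}
(\partial_K\star\cW)\circ v=0\quad\text{for all }K\in\cR\text{ and }v:\cW[i]\to K\star\cW.
\end{equation}

For a complex $\mathcal N$ of $\Lambda$-modules, let $\at_{\mathcal N}:\mathcal N\to\mathcal N[1]$ be its Atiyah class along $d/dt$. This is a monoidal derivation. It therefore defines an automorphism of the parameter $\tau$ over $\Lambda\oplus\Lambda[1]$ that reduces to the identity. Such automorphisms are classified by
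\[H^1(\Sigma,\dg_\tau)=\Hom_\Lambda(e_\tau(\bL),\Lambda[1]).\]
If $\kappa$ is the resulting class, the universal property of $\cR$ gives $\at_{e_\tau K}=(\id\otimes\kappa)\circ e_\tau(\partial_K)$ for all $K$. Apply this to $K=R_\tau\otimes_\Lambda\mathcal N$, which is the value on $\mathcal N$ of the right adjoint of $e_\tau$. By adjunction and naturality of $\at$, the map $\id\otimes\at_{\mathcal N}:K\to K[1]$ factors through $\partial_K$.

Suppose $t^mu=0$ with $m\geq1$. Put $\cF=R_\tau\star\cW$ and take $\mathcal N=\Lambda/t^m$, so that $K\star\cW=\cF/t^m$. Up to sign, $\at_{\mathcal N}$ induces the composition
\[\cF/t^m\to\cF[1]\xrightarrow{mt^{m-1}}\cF[1]\to(\cF/t^m)[1].\]
Since $t^mu=0$, the map $u[1]$ lifts to $v:\cW[1]\to\cF/t^m$. By \eqref{horizontal}, the map $mt^{m-1}u$ becomes zero in $\cF/t^m$. So it lies in $t^m\Hom(\cW,\cF)$.

But $\Hom(\cW,\cF)=\End_{R_\tau}(\cF)$ is a $\Lambda$-algebra with unit $u$, and hence is killed by $t^m$. Thus $t^{m-1}u=0$. By induction $u=0$, and so $\cF=0$.
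\end{proof}

\section{Hecke eigensheaves}
We need two more facts.

\begin{lem}\label{irreducible}
Assume $g\geq2$, and $g\geq3$ if $G_\bC$ has a factor of type $A_1$. Then $\Par$ is irreducible.
\end{lem}
\begin{proof}
The scheme $\Par$ is defined over $\bZ$. In each geometric fiber, every component has dimension at least $g\dim\dG$. We count points over $\bF_q$. Put $H=\dG(\bF_q)$. For an irreducible character $\chi$ of $H$, the twisted indicator
\[\epsilon(\chi)=|H|^{-1}\sum_{a\in\LG(\bF_q)\setminus H}\chi(a^2)\]
is $0$ or $\pm1$. The Frobenius--Schur formula gives
\begin{equation}\label{count}
|\Par(\bF_q)|=|H|^g\sum_\chi\epsilon(\chi)^{g+1}\chi(1)^{1-g}.
\end{equation}
The group $\dG$ is simply connected, so for large $q$ the group $H$ is a product of quasisimple groups. For such a group of fixed type with Coxeter number $h$, one has $\sum_\chi\chi(1)^{-s}\to1$ as $q\to\infty$, provided that $s>2/h$ \cite[Theorem 1.1]{LS}. Our hypothesis says that $g-1>2/h$ for each factor. Hence $|\Par(\bF_q)|\sim q^{g\dim\dG}$. By the Lang--Weil estimate, almost all closed fibers are geometrically irreducible, and therefore so is the generic fiber.
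\end{proof}

The next lemma is a real version of a theorem in \cite{AGK}, and we follow the idea of the proof given there.

\begin{lem}\label{nilpotent}
The singular support of any $\cF\in\cC\cap\cD_c$ consists of nilpotent Higgs fields.
\end{lem}
\begin{proof}
Suppose not. In a chart $\mathcal U$, choose a smooth point $(P,\phi)$ of the Lagrangian $\Ss(\cF)$ with $\phi$ not nilpotent. Choose $x$, away from the level structure, such that $\phi(x)$ has nonzero semisimple part $s$. Trivialize $P$ near $x$ so that $\phi$ takes values in the centralizer $\fg_s$. Let $\lambda$ be a cocharacter with centralizer $\fg_s$ and $\langle s,\lambda\rangle\neq0$, and let $P'$ be the modification of $P$ by $z^\lambda$.

The conormal bundle of the Hecke correspondence of type $\lambda$ at $x$ consists of pairs of bundles with a Higgs field that is regular at $x$ on both. It contains $(P,P',\phi)$. The operator $\on{ad}\phi$ is invertible on $(\fg/\fg_s)[[z]]$, so it is injective on the tangent spaces to the fibers of the correspondence. Hence both projections from the conormal bundle to $T^*\mathcal U$ are local diffeomorphisms at this point. When $x$ varies, the correspondence therefore carries $\Ss(\cF)$ to a smooth Lagrangian germ in $T^*(\mathcal U\times\Sigma)$. As in Proposition \ref{estimate}, the germ passes through $(P',\phi;x,\pm\langle s,\lambda\rangle)$.

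Choose a function $f$ vanishing at $(P',x)$ whose differential meets this germ transversally at that point. The pullback of $f$ to the correspondence has a nondegenerate critical point at $(P,P',x)$ with respect to the pullback of $\cF$, and $\IC_\lambda$ is constant there. The local Morse group is nonzero \cite[\S7.5]{KS}. Since the critical point is isolated and the Hecke map is proper, this group is a direct summand of the stalk of $\Gamma_{\{f\geq0\}}H_{V_\lambda}(\cF)$ at $(P',x)$. So $H_{V_\lambda}(\cF)$ has a singular covector with nonzero component along $\Sigma$. This contradicts $\cF\in\cC$.
\end{proof}

\begin{thm}\label{main}
Assume $g\geq2$, and $g\geq3$ if $G_\bC$ has a factor of type $A_1$. Let $\sigma\in\Par(k)$ be irreducible, and put $\cF_\sigma=R_\sigma\star\cW$.
\begin{enumerate}
\item The object $\cF_\sigma$ is a Hecke eigensheaf with eigenvalue $\sigma$, and $\Hom(\cW,\cF_\sigma)\neq0$.
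\item If $\sigma$ is geometrically irreducible, then $\cF_\sigma$ lies in $\cD_c$ and has nilpotent singular support.
\end{enumerate}
\end{thm}
\begin{proof}
The object $\cF_\sigma$ is an $R_\sigma$-module, and hence an eigensheaf. Part (2) follows from Theorem \ref{finite} and Lemma \ref{nilpotent}. Since $\Hom(\cW,\cF_\sigma)=\End_{R_\sigma}(\cF_\sigma)$, it remains to show that $\cF_\sigma\neq0$.

Suppose $\cF_\sigma=0$. By Lemma \ref{compare} and Proposition \ref{stable}, we have $M_d^\sigma\star\cW=0$ for some $d$. Let $\varsigma$ be the tautological parameter over $k[\Par]$. The complex $M^\varsigma_d\star\cW$ is constructible for a finite stratification. Its stalks are perfect over $k[\Par]$ and have zero fiber at $\sigma$. So it is killed by a function $f\in k[\Par]$ with $f(\sigma)\neq0$. By \eqref{factor}, $f$ kills the unit $\cW\to R_\varsigma\star\cW$.

Let $\sigma_0\in\Par(k')$ be as in Lemma \ref{seed}. By Lemma \ref{irreducible}, there is an arc $\tau\in\Par(k'[[t]])$ through $\sigma_0$ with $f(\tau)\neq0$. The unit $\cW\to R_\tau\star\cW$ is then killed by a power of $t$. Theorem \ref{rigid}, applied over $k'$, gives $R_\tau\star\cW=0$. Reducing modulo $t$, we get $R_{\sigma_0}\star\cW=0$. This contradicts the choice of $\sigma_0$.
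\end{proof}

\section{Examples}
If $G_\bC$ is of type $G_2$, $F_4$ or $E_8$, then $\Gamma$ acts on $\dG$ through an inner involution, and $\LG\cong\dG\times\Gamma$. Parameters are then simply homomorphisms $\pi_1(\Sigma)\to\dG$. For every $g\geq2$, Theorem \ref{main} attaches a constructible eigensheaf to each homomorphism with Zariski dense image.

If $G=\mathrm{PGL}_2$, then $\Gamma$ acts on $\dG=\mathrm{SL}_2$ by conjugation by $\on{diag}(i,-i)$, and
\[\Par\cong\{(b_0,\dots,b_g)\in\mathrm{SL}_2^{g+1}\mid b_0^2\cdots b_g^2=(-1)^{g+1}\}.\]
For $g=0$ this is one conjugacy class, whose stabilizer is a maximal torus. It is the class of pure involutions that appears in \cite{CY1}. For $g\geq3$, Theorem \ref{main} applies. For $g=2$, the sum in \eqref{count} tends to $2$, so $\Par$ has two components of dimension six. Lemma \ref{seed} provides a point on only one of them, and this is why the case is excluded.

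\begin{thebibliography}{BGMRR}

\bibitem[ABC+]{ABC} D. Arinkin, D. Beraldo, L. Chen, J. F{\ae}rgeman, D. Gaitsgory, K. Lin, S. Raskin and N. Rozenblyum, \emph{Proof of the geometric Langlands conjecture IV: ambidexterity}, arXiv:2409.08670.

\bibitem[AGK+]{AGK} D. Arinkin, D. Gaitsgory, D. Kazhdan, S. Raskin, N. Rozenblyum and Y. Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[BD1]{BD1} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BD2]{BD2} A. Beilinson and V. Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.

\bibitem[BZN1]{BZN1} D. Ben-Zvi and D. Nadler, \emph{Loop spaces and representations}, Duke Math. J. 162 (2013).

\bibitem[BZN2]{BZN2} D. Ben-Zvi and D. Nadler, \emph{Betti geometric Langlands}, Proc. Sympos. Pure Math. 97.2 (2018), 3--41.

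\bibitem[Be]{Be} D. Beraldo, \emph{The topological chiral homology of the spherical category}, J. Topol. 12 (2019).

\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008), arXiv:0707.3799.

\bibitem[BGMRR]{BGMRR} R. Bezrukavnikov, D. Gaitsgory, I. Mirkovi\'c, S. Riche and L. Rider, \emph{An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem[BG]{BG} A. Braverman and D. Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002).

\bibitem[C]{C} T.-H. Chen, \emph{Geometric Langlands on the twistor $\bP^1$ and relative derived Satake}, arXiv:2612.00877.

\bibitem[CY1]{CY1} T.-H. Chen and L. Yi, \emph{Loop spaces, twistor $\bP^1$ and tempiric parameters}, arXiv:2609.16246.

\bibitem[CY2]{CY2} T.-H. Chen and L. Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases}, arXiv:2609.39079.

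\bibitem[FR]{FR} J. F{\ae}rgeman and S. Raskin, \emph{Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory and K. Vilonen, \emph{On the geometric Langlands conjecture}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Ga]{Ga} D. Gaitsgory, \emph{On a vanishing conjecture appearing in the geometric Langlands correspondence}, Ann. of Math. 160 (2004).

\bibitem[GR]{GR} D. Gaitsgory and S. Raskin, \emph{Proof of the geometric Langlands conjecture V: the multiplicity one theorem}, arXiv:2409.09856.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[LS]{LS} M. Liebeck and A. Shalev, \emph{Character degrees and random walks in finite groups of Lie type}, Proc. London Math. Soc. 90 (2005).

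\bibitem[Ma]{Ma} D. Massey, \emph{Perverse cohomology and the vanishing index theorem}, Topology Appl. 125 (2002).

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[NY]{NY} D. Nadler and Z. Yun, \emph{Spectral action in Betti geometric Langlands}, Israel J. Math. 232 (2019).

\bibitem[Ri]{Ri} T. Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\end{thebibliography}
\end{document}
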